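\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Epoch}{\mathsf{Epoch}}
\newcommand{\deff}{d_{\mathrm{eff}}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\myparagraph}[1]{\paragraph*{#1.}}

\title{Fast Rates at the Cost of Stochastic Gradient Descent\\ via Non-Linear Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prediction with linear and log-linear models when the data are bounded but otherwise arbitrary. Least squares and maximum likelihood can then miss the optimal $d/n$ rate, where $d$ is the dimension and $n$ is the sample size. The non-linear predictors known to repair this store a $d\times d$ matrix, revisit the sample, or sample from a posterior. We show that one pass of a stochastic gradient method is enough, provided that the predictions of two consecutive snapshots are averaged. In logistic regression with covariates of norm at most $r$, the excess risk against every vector $u$ is $O((d+r^2\|u\|^2)/n)$, with $O(d)$ memory and $O(d)$ operations per sample and per prediction. For the squared loss, the same procedure attains the rate that Shamir conjectured for constrained least squares and that this estimator was later shown to miss. Both results follow from one bound that holds for every smooth, convex and Lipschitz loss, with no curvature assumption. The bound also covers multiclass, general log-linear and smooth exp-concave problems, and it has a high-probability version.
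\end{abstract}

\section{Introduction}

Let $(X_i,Y_i)_{i\le n}$ be independent copies of a pair $(X,Y)\in\R^d\times\R$ about which we know only that $\|X\|\le r$ and $|Y|\le m$. The risk of a predictor $f$ is $R(f)=\E(f(X)-Y)^2$, and we write $R(\omega)$ when $f=\ip{\omega}{\cdot}$. The aim is to predict as well as the best vector in the ball $\W_b=\{\omega:\|\omega\|\le b\}$. Shamir \cite{shamir} proved that, for large $n$, an estimator that returns a vector of $\W_b$ cannot guarantee an excess risk of smaller order than
\begin{equation}\label{eq:rate-square}
\frac{dm^2}{n}+\frac{r^2b^2}{n},
\end{equation}
and conjectured that constrained least squares attains this rate. Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{vz} refuted the conjecture: for $r=m=1$ and $b\sim\sqrt d$, least squares can be worse by a factor $\sqrt d$. They also pointed out that the non-linear predictor of Forster and Warmuth \cite{fw} achieves \eqref{eq:rate-square}, even without its second term. That predictor works with a $d\times d$ matrix.

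The gap is wider in logistic regression. There, no estimator that returns a single parameter vector has excess risk $\mathrm{poly}(d,rb)/n$ for all bounded distributions \cite{hkl}. Non-linear predictors avoid this obstruction \cite{foster}. In particular, Mourtada and Ga\"iffas \cite{mg} obtain the rate
\begin{equation}\label{eq:rate-log}
\frac{d}{n}+\frac{r^2b^2}{n}
\end{equation}
by solving two new logistic regression problems, on the whole sample, for each prediction.

Stochastic gradient descent is much cheaper, but its distribution-free guarantee is of order $1/\sqrt n$. Its $1/n$ guarantees involve further constants that boundedness does not control well, and in logistic regression these can be exponential in $rb$ \cite{bm,bach}. The authors of \cite{vz} ask whether the gains from non-linear prediction carry an inherent computational price, and they point to the parallel search for efficient methods in logistic regression. We consider the following form of this question.

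\begin{framed}
Can the rates \eqref{eq:rate-square} and \eqref{eq:rate-log} be attained for every bounded distribution at the cost of stochastic gradient descent, that is, in one pass, with $O(d)$ memory and $O(d)$ operations per sample and per prediction?
\end{framed}

The answer is positive, and one algorithm handles both problems. Let $[s]_m$ denote the projection of $s$ onto $[-m,m]$, and let $\sigma(s)=1/(1+e^{-s})$.

\begin{theorem*}[An informal statement]
There is a one-pass algorithm, using $O(d)$ memory and $O(d)$ operations per sample, that returns two vectors $\omega,\omega'\in\R^d$ with the following properties. When it is run for the squared loss, the predictor $\widehat f(x)=\frac12[\ip{\omega}{x}]_m+\frac12[\ip{\omega'}{x}]_m$ satisfies
\[
\E R(\widehat f)-R(u)\lesssim\frac{dm^2+r^2\|u\|^2}{n}\qquad\text{for all }u\in\R^d .
\]
When it is run for the logistic loss, the predictor $\widehat p(y\mid x)=\frac12\sigma(y\ip{\omega}{x})+\frac12\sigma(y\ip{\omega'}{x})$ satisfies
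\[
\E\big[-\log\widehat p(Y\mid X)\big]-\E\big[-\log\sigma(Y\ip{u}{X})\big]\lesssim\frac{d+r^2\|u\|^2}{n}\qquad\text{for all }u\in\R^d .
\]
\end{theorem*}

The algorithm needs to know $r$ (and $m$), but not the norm of the comparator. The bounds contain no logarithmic factors and no condition numbers. By \cite{hkl}, two is the smallest number of mixture components for which the second bound can hold. To our knowledge, this is the first method for misspecified logistic regression that combines a $\mathrm{poly}(d,rb)/n$ rate with a cost per sample that is linear in $d$. We do not remove the term $r^2\|u\|^2/n$, so for comparators of very large norm the more expensive methods remain more accurate.

\subsection{Related Work}

\myparagraph{Non-linear predictors} For the squared loss, the rate \eqref{eq:rate-square} or better is attained by the Forster--Warmuth predictor and by truncated least squares \cite{mvz}. The latter is cheap to evaluate, but computing it means solving a least squares problem, from the sample covariance matrix or by repeated passes over the data. For the logistic loss, Foster et al.\ \cite{foster} obtain logarithmic dependence on $rb$ using log-concave sampling. J\'ez\'equel, Gaillard and Rudi \cite{jgr} obtain linear dependence on $rb$, up to logarithms, at a cost of order $d^2$ per sample,and multiclass methods with at least this cost appear in \cite{akz}. An overview that includes work from 2026 is given in \cite{ws}. Several of these methods also handle adversarial sequences, which we do not.

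\myparagraph{First-order methods} Bach and Moulines \cite{bm} prove the bound $(\sigma_0^2d+r^2b^2)/n$ for averaged stochastic gradient descent with the squared loss, assuming that the residual $\xi$ satisfies $\E\xi^2XX^\T\preceq\sigma_0^2\,\E XX^\T$. Under boundedness alone, the general bound on $\sigma_0$ is $m+rb$. Streaming variance reduction \cite{frostig} and its recent refinements \cite{cdf,jp} achieve instance-dependent rates once $n$ exceeds suitable condition numbers. All of these methods return a single vector, so the lower bound of \cite{hkl} applies to them.

\myparagraph{Exp-concave optimization} Koren \cite{koren} asked whether the $d/n$ rate of stochastic exp-concave optimization is attainable with linear time per iteration. For smooth losses, regularized empirical risk minimization has this rate \cite{kl}, but it uses the whole sample repeatedly. The one-pass method of \cite{mhammedi} maintains a $d\times d$ matrix. Proposition~\ref{prop:expconcave} gives a one-pass method with linear cost for smooth losses.

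\subsection{Summary of our Techniques and Results}

The following heuristic explains why two snapshots are enough. Suppose that the risk is nearly quadratic with Hessian $H$. Let $C$ be the covariance of the gradient at the optimum, and let $\rho_1,\dots,\rho_d$ be the eigenvalues of $H^{-1}C$. Empirical risk minimization then has excess risk of order $\sum_i\rho_i/n$, which is too large when the $\rho_i$ are large. But in that case two independent estimates disagree, and averaging their predictions gains a constant times $\sum_i\rho_i^2/n$. Since $\rho-c\rho^2\le1/(4c)$, the net excess risk is $O(d/n)$.

The proof makes no quadratic approximation of the risk. Variance reduction turns the statistical error of an epoch into a \emph{linear} function of the displacement $h$ between two snapshots (Lemma~\ref{lem:epoch}). Mixing the snapshots gains a multiple of $\Psi(h)=\E\log\cosh(\ip gh/2)$, where $g$ is the gradient of the loss at an optimum (Lemma~\ref{lem:mix}). The linear function exceeds a small multiple of $\Psi(h)$ by only $O(d/n)$ and a ridge term, although $\Psi$ grows just linearly at infinity (Lemma~\ref{lem:offset}). Thus the individual snapshots may converge slowly, but their mixture does not.

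Several ingredients are borrowed. An epoch is the proximal SVRG iteration \cite{jz,xz} run on fresh samples as in \cite{frostig}, with doubling lengths as in \cite{ay}. Using the gain from mixing to absorb a multiplier process is the idea behind the star and midpoint estimators and offset complexities \cite{audibert,lrs,vijaykumar,krv}. Stability under a ridge penalty of order $1/n$ is used in \cite{kl,mg,vz}. The aggregation step of Theorem~\ref{thm:dev} is the shifted-loss method of \cite{hzc}, with the update of \cite{softbayes}. What is new is the observation that the gain from mixing can replace strong convexity in the analysis of a stochastic gradient method. Our contributions are the following.
\begin{enumerate}
\item Theorem~\ref{thm:exp} bounds the expected excess risk of a mixture of two snapshots, for every smooth, convex and Lipschitz loss.
\item Theorem~\ref{thm:dev} gives the same bound with probability $1-\delta$, at the price of a factor $\log(n/\delta)$.
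\item Theorems~\ref{thm:square} and~\ref{thm:log} deduce the rates \eqref{eq:rate-square} and \eqref{eq:rate-log}. The second holds for every log-linear model with bounded features.
\end{enumerate}

\subsection{Notation}\label{sec:notation}

Let $Z$ be a generic observation and let $\W\subseteq\R^d$ be a closed convex set containing $0$, with Euclidean projection $\Pi$. Throughout, the loss satisfies $\E|\ell(0,Z)|<\infty$ and the following condition, for a known $\beta>0$ and every $z$:
\begin{equation}\label{eq:A}
\ell(\cdot,z)\text{ is convex on }\R^d,\qquad\nabla\ell(\cdot,z)\text{ is $\beta$-Lipschitz},\qquad\sup_{\omega\in\W}\|\nabla\ell(\omega,z)\|^2\le\beta .
\end{equation}
Put $F(\omega)=\E\ell(\omega,Z)$. The \emph{mixture risk} of a finitely supported probability measure $q$ on $\W$ is
\[
M(q)=-\E\log\sum_\omega q(\omega)e^{-\ell(\omega,Z)} .
\]
It is convex in $q$. We write $M(\omega,\omega')$ when $q$ gives weight $1/2$ to each of $\omega,\omega'$. If $\ell$ is a negative log-likelihood, then $M(q)$ is the logarithmic risk of the mixture of the corresponding densities. The \emph{effective dimension} is
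\[
\deff=\sup_{\omega\in\W}\Tr\Big(C_\omega\big(C_\omega+\tfrac\beta nI\big)^{-1}\Big)\le d,\qquad\text{where }C_\omega=\E\,\nabla\ell(\omega,Z)\nabla\ell(\omega,Z)^\T .
\]
The symbol $\lesssim$ hides absolute constants, and $s_+=\max\{s,0\}$. We fix $\eps=10^{-3}$ and $\gamma=\eps/\beta$. Operation counts assume that a loss value, a gradient and a projection each cost $O(d)$, and memory is counted in real numbers.

\section{Upper Bounds}

Both bounds use the same subroutine. Given $a\in\W$, an integer $N\ge1$ and $\lambda\ge0$, the procedure $\Epoch(a,N,\lambda)$ reads $2N$ fresh observations $Z_1,\dots,Z_N,Z_1',\dots,Z_N'$. It first computes $\widehat g=\frac1N\sum_{i}\nabla\ell(a,Z_i)$. It then sets $\theta_0=a$ and, for $t=1,\dots,N$,
\begin{equation}\label{eq:update}
v_t=\nabla\ell(\theta_{t-1},Z_t')-\nabla\ell(a,Z'_t)+\widehat g,\qquad
\theta_t=\Pi\Big(\frac{\theta_{t-1}-\gamma v_t}{1+\gamma\lambda}\Big).
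\end{equation}
It returns the \emph{snapshot} $a^+=\frac1N\sum_{t=1}^N\theta_t$. Each observation is used for at most two gradients and is then discarded.

\subsection{Performance in Expectation}

Our first theorem is proved in Section~\ref{sec:proof-exp}.

\begin{Theorem}\label{thm:exp}
Assume \eqref{eq:A}, let $n\ge8$ and $K=\lfloor\log_2n\rfloor-2$. Put $\omega_0=0$ and
\[
\omega_k=\Epoch(\omega_{k-1},2^k,\lambda_k),\qquad\lambda_k=\frac{\beta}{\eps^22^k},\qquad k=1,\dots,K .
\]
Let $J\in\{1,\dots,K\}$ be independent of the data, with $\Pr(J=k)$ proportional to $4^k$. Then, for every $u\in\W$,
\[
\E M(\omega_{J-1},\omega_J)-F(u)\lesssim\frac{1+\deff+\beta\|u\|^2}{n}.
\]
\end{Theorem}

The algorithm reads $2^{K+2}-4\le n$ observations. Since $J$ can be drawn in advance, it stores only a constant number of vectors. The sequence $(\omega_k)$ does not depend on $n$. If a deterministic output is preferred, one can average the two-point mixtures over the law of $J$. By convexity of $M$ the bound is preserved, and the resulting mixture has $K+1$ components.

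\subsection{Performance with High Probability}

The excess risk of a mixture can be negative, so Markov's inequality does not turn Theorem~\ref{thm:exp} into a deviation bound. Predictors that are optimal in expectation can indeed fail with constant probability \cite{audibert,mvz}. We therefore use epochs of equal length and add an aggregation step.

Fix $\delta\in(0,1)$, let $K=\lceil33\log(2n/\delta)\rceil$, and suppose that $n\ge4K$. Put $N=\lfloor n/(4K)\rfloor$ and $T=\lfloor n/2\rfloor$. Let $\omega_0=0$ and $\omega_k=\Epoch(\omega_{k-1},N,0)$ for $k=1,\dots,K$, and define
\[
P_k(z)=\tfrac12e^{-\ell(\omega_{k-1},z)}+\tfrac12e^{-\ell(\omega_k,z)} .
\]
Starting from $\pi_1(k)=1/K$, read $T$ further observations $Z_t''$ and update
\begin{equation}\label{eq:agg}
\widehat P_t=\sum_{k}\pi_t(k)P_k,\qquad\pi_{t+1}(k)=\frac{\pi_t(k)}2\Big(1+\frac{P_k(Z''_t)}{\widehat P_t(Z''_t)}\Big).
\end{equation}
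Each $\pi_t$ is a probability vector. Let $\widehat q$ be the mixture of $\omega_0,\dots,\omega_K$ that corresponds to $\frac1T\sum_{t=1}^T\widehat P_t$. The procedure makes one pass, and its memory and its cost per sample are $O(d\log(n/\delta))$.

\begin{Theorem}\label{thm:dev}
Assume \eqref{eq:A}, and let $\W$ have diameter at most $B$. With probability at least $1-\delta$,
\[
M(\widehat q)-\min_{\omega\in\W}F(\omega)\lesssim\frac{(1+\deff+\beta B^2)\log(n/\delta)}{n}.
\]
\end{Theorem}

The proof is given in Section~\ref{sec:proof-dev}.

\subsection{Discussion on the Optimality of Theorems~\ref{thm:exp} and~\ref{thm:dev}}

Suppose that $X$ is uniform on $re_1,\dots,re_d$ and that the response is binary. Linear and logistic regression then contain the problem of estimating $d$ Bernoulli means, with comparators satisfying $\beta\|u\|^2\lesssim d$. For $n\ge d$, no estimator can have worst-case excess risk of smaller order than $d/n$ in that problem. Theorem~\ref{thm:exp} is therefore minimax optimal, among all estimators, over balls of radius $b\sim\sqrt{d/\beta}$. This is the regime of the counterexample in \cite{vz}.

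The bounds are also informative when $d$ is much larger than $n$. If the gradients have norm at most $G$, then $\deff\le nG^2/\beta$. Any larger value of $\beta$ is admissible in \eqref{eq:A}, and when $\beta=G\sqrt n/b$ is admissible, Theorem~\ref{thm:exp} gives the usual rate $Gb/\sqrt n+1/n$ over $\W_b$. Our numerical constants are large, and we have not tried to reduce them.

\section{Main Results}

We now apply the two bounds to specific losses. The short deductions are in Section~\ref{sec:proof-main}.

\subsection{Linear Regression}

The squared loss is not Lipschitz, so we run the algorithm on a surrogate that is continued linearly outside $[-m,m]$:
\begin{equation}\label{eq:surrogate}
\ell(\omega,(x,y))=\frac{\varphi(\ip\omega x,y)}{8m^2},\qquad\varphi(s,y)=([s]_m-y)^2+2([s]_m-y)(s-[s]_m).
\end{equation}
A mixture $q$ defines the predictor $f_q(x)=\sum_\omega q(\omega)[\ip\omega x]_m$.

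\begin{Theorem}\label{thm:square}
Suppose that $\|X\|\le r$ and $|Y|\le m$ almost surely, and use the loss \eqref{eq:surrogate} with $\beta=r^2/(4m^2)$. With $\W=\R^d$, the two-point mixture $q$ of Theorem~\ref{thm:exp} satisfies
\[
\E R(f_q)-R(u)\lesssim\frac{dm^2+r^2\|u\|^2}{n}\qquad\text{for all }u\in\R^d .
\]
With $\W=\W_b$, the mixture of Theorem~\ref{thm:dev} satisfies, with probability at least $1-\delta$,
\[
R(f_{\widehat q})-\min_{u\in\W_b}R(u)\lesssim\frac{(dm^2+r^2b^2)\log(n/\delta)}{n}.
\]
\end{Theorem}

On the distribution constructed in \cite{vz}, where constrained least squares has excess risk $\Omega(d^{3/2}/n)$, the first predictor has excess risk $O(d/n)$.

\subsection{Logistic Regression and Log-Linear Models}

Let $\nu$ be a probability measure on an arbitrary label space and let $\phi(x,y)\in\R^d$ be a feature map. Consider the conditional densities
\[
p_\omega(y\mid x)=\frac{e^{\ip\omega{\phi(x,y)}}}{\int e^{\ip\omega{\phi(x,y')}}\,\nu(dy')},
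\]
and write $p_q=\sum_\omega q(\omega)p_\omega$ and $L(p)=-\E\log p(Y\mid X)$.

\begin{Theorem}\label{thm:log}
Suppose that $\|\phi(x,y)-\phi(x,y')\|\le r$ for all $x,y,y'$, and use the loss $\ell(\omega,(x,y))=-\log p_\omega(y\mid x)$ with $\beta=r^2$. Let $(X,Y)$ have any distribution. With $\W=\R^d$, the two-point mixture $q$ of Theorem~\ref{thm:exp} satisfies
\[
\E L(p_q)-L(p_u)\lesssim\frac{d+r^2\|u\|^2}{n}\qquad\text{for all }u\in\R^d .
\]
With $\W=\W_b$, the mixture of Theorem~\ref{thm:dev} satisfies, with probability at least $1-\delta$,
\[
L(p_{\widehat q})-\min_{u\in\W_b}L(p_u)\lesssim\frac{(d+r^2b^2)\log(n/\delta)}{n}.
\]
\end{Theorem}

Binary logistic regression is the case $\phi(x,y)=yx/2$ with $y=\pm1$ and $\|x\|\le r$. Multiclass logistic regression with $k$ classes and $d_0$ covariates is the case $\phi(x,y)=e_y\otimes x$. It has $d=kd_0$, so the cost per sample is linear in the number of parameters. In general the size of the label space does not enter the bounds, and it affects the cost only through the evaluation of the loss and its gradient.

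\subsection{Smooth Exp-Concave Problems}

When the loss is exp-concave, the mixture can be replaced by a single vector.

\begin{Proposition}\label{prop:expconcave}
Let $f(\cdot,z)$ be convex with $S$-Lipschitz gradient. Suppose that, on $\W$, its gradient has norm at most $G$ and $e^{-\eta f(\cdot,z)}$ is concave, where $\eta>0$. Run the algorithm of Theorem~\ref{thm:exp} with $\ell=\eta f$ and $\beta=\eta S+\eta^2G^2$. Then $\widehat\omega=(\omega_{J-1}+\omega_J)/2$ satisfies, for a fresh observation $Z$ and every $u\in\W$,
\[
\E f(\widehat\omega,Z)-\E f(u,Z)\lesssim\frac{d}{\eta n}+\frac{(S+\eta G^2)\|u\|^2}{n}.
\]
\end{Proposition}

\section{Proofs}

\subsection{Three Lemmas}

Fix $\lambda\ge0$, with $\W$ compact if $\lambda=0$. Let $F_\lambda=F+\frac\lambda2\|\cdot\|^2$, let $\omega^*$ minimize $F_\lambda$ over $\W$, and put
\[
\Delta(\omega)=F_\lambda(\omega)-F_\lambda(\omega^*),\qquad g=\nabla\ell(\omega^*,Z),\qquad D(\omega)=\ell(\omega,Z)-\ell(\omega^*,Z)-\ip g{\omega-\omega^*}.
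\]
The random variable $D(\omega)$ is non-negative by convexity. First-order optimality of $\omega^*$ gives
\begin{equation}\label{eq:growth}
\E D(\omega)+\frac\lambda2\|\omega-\omega^*\|^2\le\Delta(\omega),\qquad\omega\in\W .
\end{equation}
A convex function with $\beta$-Lipschitz gradient satisfies $\|\nabla\ell(\omega,Z)-g\|^2\le2\beta D(\omega)$ \cite[Theorem 2.1.5]{nesterov}. Therefore
\begin{equation}\label{eq:coco}
\E\|\nabla\ell(\omega,Z)-g\|^2\le2\beta\Delta(\omega),\qquad\omega\in\W .
\end{equation}
Finally, let
\[
\psi(s)=\log\cosh(s/2),\qquad\Psi(h)=\E\psi(\ip gh).
\]
The function $\psi$ is even, convex, non-negative and $\frac12$-Lipschitz. Also, $\psi''(s)=1/(4\cosh^2(s/2))\ge1/10$ for $|s|\le2$.

\myparagraph{The gain from mixing}

\begin{Lemma}\label{lem:mix}
For all $\omega,\omega'\in\W$,
\[
M(\omega,\omega')\le F_\lambda(\omega^*)+\tfrac34\big(\Delta(\omega)+\Delta(\omega')\big)-\tfrac12\Psi(\omega'-\omega).
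\]
\end{Lemma}

\begin{proof}
We have $-\log\frac{e^{-s}+e^{-s'}}2=\frac{s+s'}2-\psi(s'-s)$. Take $s=\ell(\omega,Z)$ and $s'=\ell(\omega',Z)$, so that $s'-s=\ip g{\omega'-\omega}+D(\omega')-D(\omega)$. Since $\psi$ is non-negative and $\frac12$-Lipschitz,
\[
\psi(s'-s)\ge\tfrac12\psi(s'-s)\ge\tfrac12\psi(\ip g{\omega'-\omega})-\tfrac14\big(D(\omega)+D(\omega')\big).
\]
Take expectations, and use \eqref{eq:growth} together with $F\le F_\lambda(\omega^*)+\Delta$.
\end{proof}

\myparagraph{The multiplier term}

\begin{Lemma}\label{lem:offset}
Let $N\le n$, $\alpha\in(0,1]$ and $\mu\ge10\beta/(\alpha N)$. Let $g_1,\dots,g_N$ be independent copies of $g$, and put $\zeta^*=\frac1N\sum_i(g_i-\E g)$. Then
\[
\E\sup_{h\in\R^d}\Big\{\ip{\zeta^*}h-\alpha\Psi(h)-\frac\mu2\|h\|^2\Big\}\le\frac{9\deff}{\alpha N}.
\]
\end{Lemma}

\begin{proof}
The function $\Phi=\alpha\Psi+\frac\mu2\|\cdot\|^2$ is twice continuously differentiable and $\mu$-strongly convex. Hence its conjugate $\Phi^*$ has a $1/\mu$-Lipschitz gradient, and $\nabla^2\Phi^*(s)=\nabla^2\Phi(\nabla\Phi^*(s))^{-1}$. We have $\Phi^*(0)=0$, and we bound $\E\Phi^*(\zeta^*)$ by adding one summand at a time.

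Fix $s\in\R^d$ and put $h=\nabla\Phi^*(s)$. Define
\[
A=\{|\ip gh|\le1\},\qquad C_h=\E\big[gg^\T\mathbf 1_A\big],\qquad H=\frac\alpha{10}C_h+\mu I .
\]
Suppose that $\|s'-s\|\le2\sqrt\beta/N$, and let $h'=\nabla\Phi^*(s')$. Then $|\ip g{h'-h}|\le2\beta/(\mu N)\le1$, so $|\ip g{h'}|\le2$ on $A$. It follows that $\nabla^2\Phi(h')\succeq H$, that is, $\nabla^2\Phi^*(s')\preceq H^{-1}$. The vector $\xi=(g-\E g)/N$ is centered and has norm at most $2\sqrt\beta/N$. Taylor's formula therefore gives
\begin{equation}\label{eq:taylor}
\E\Phi^*(s+\xi)\le\Phi^*(s)+\frac{\E\,g^\T H^{-1}g}{2N^2}\le\Phi^*(s)+\frac1{2N^2}\Big(\Tr(C_hH^{-1})+\frac\beta\mu\Pr(A^c)\Big).
\end{equation}
Since $H\succeq\frac\alpha{10}(C_h+\frac\beta nI)$ and $C_h\preceq C_{\omega^*}$, the trace is at most $10\deff/\alpha$.

The probability in \eqref{eq:taylor} is controlled by $\Phi^*(s)$ itself. Let $\chi(t)=t\psi'(t)-\psi(t)=\int_0^{|t|}v\psi''(v)\,dv$. This function is non-negative, and it is at least $1/20$ for $|t|\ge1$. As $s=\nabla\Phi(h)$,
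\[
\Phi^*(s)=\ip{\nabla\Phi(h)}h-\Phi(h)=\alpha\E\chi(\ip gh)+\frac\mu2\|h\|^2\ge\frac\alpha{20}\Pr(A^c).
\]
Substituting into \eqref{eq:taylor} and using $\mu\ge10\beta/(\alpha N)$, we obtain
\[
\E\Phi^*(s+\xi)\le\Big(1+\frac1N\Big)\Phi^*(s)+\frac{5\deff}{\alpha N^2}.
\]
Applying this $N$ times yields $\E\Phi^*(\zeta^*)\le5(e-1)\deff/(\alpha N)$.
\end{proof}

\myparagraph{One epoch}
Fix $a\in\W$ and $N\le n$, and run $\Epoch(a,N,\lambda)$. Put
\[
h=a^+-a,\qquad\zeta=\widehat g-\nabla F(a),\qquad e_t=v_t-\nabla F(\theta_{t-1})-\zeta,\qquad\overline\Delta=\frac1N\sum_{t=1}^N\Delta(\theta_t).
\]
By convexity, $\Delta(a^+)\le\overline\Delta$. Let $\E_{t-1}$ denote expectation given $Z_1,\dots,Z_N$ and $Z'_1,\dots,Z'_{t-1}$, and let $\sigma_t^2=\E_{t-1}\|e_t\|^2$. The vector $e_t$ is the centered version of $\nabla\ell(\theta_{t-1},Z_t')-\nabla\ell(a,Z_t')$. Hence $\E_{t-1}e_t=0$ and $\|e_t\|\le4\sqrt\beta$. By \eqref{eq:coco}, $\sigma_t^2\le4\beta(\Delta(\theta_{t-1})+\Delta(a))$, and so
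\begin{equation}\label{eq:var}
\frac\gamma N\sum_{t=1}^N\sigma_t^2\le4\eps\big(\overline\Delta+2\Delta(a)\big).
\end{equation}

\begin{Lemma}\label{lem:epoch}
Let $\alpha$ and $\mu$ be as in Lemma~\ref{lem:offset}. There is a random variable $Q\ge0$ with
\[
\E Q\le\frac{9\deff}{\alpha N}+\frac{\beta}{\mu N}\Delta(a)
\]
such that, simultaneously for all $u\in\W$,
\begin{equation}\label{eq:epoch}
\overline\Delta\le\Delta(u)+\ip\zeta{u-a}+\alpha\Psi(h)+\mu\|h\|^2+Q+\frac{\|a-u\|^2}{2\gamma N}+\frac1N\sum_{t=1}^NY_t,
\end{equation}
where $Y_t=\gamma\|e_t\|^2+\ip{e_t}{u-\theta_{t-1}}$.
\end{Lemma}

\begin{proof}
The point $\theta_t$ minimizes $\ip{v_t}\theta+\frac\lambda2\|\theta\|^2+\frac1{2\gamma}\|\theta-\theta_{t-1}\|^2$ over $\W$. This function is $1/\gamma$-strongly convex, so
\[
\ip{v_t}{\theta_t-u}+\frac\lambda2\big(\|\theta_t\|^2-\|u\|^2\big)\le\frac{\|\theta_{t-1}-u\|^2-\|\theta_t-u\|^2-\|\theta_t-\theta_{t-1}\|^2}{2\gamma}.
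\]
Convexity and smoothness of $F$ give
\[
F(\theta_t)-F(u)\le\ip{\nabla F(\theta_{t-1})}{\theta_t-u}+\frac\beta2\|\theta_t-\theta_{t-1}\|^2 .
\]
Add the two inequalities and substitute $v_t=\nabla F(\theta_{t-1})+\zeta+e_t$. Using $\beta\le1/(2\gamma)$ and $\ip{e_t}{\theta_{t-1}-\theta_t}\le\gamma\|e_t\|^2+\frac1{4\gamma}\|\theta_t-\theta_{t-1}\|^2$, we get
\[
\Delta(\theta_t)\le\Delta(u)+\ip\zeta{u-\theta_t}+\frac{\|\theta_{t-1}-u\|^2-\|\theta_t-u\|^2}{2\gamma}+Y_t .
\]
After averaging over $t$, the linear term becomes $\ip\zeta{u-a}-\ip\zeta h$. It remains to bound $-\ip\zeta h$.

Write $\zeta=\zeta^*+\zeta'$, where $\zeta^*=\frac1N\sum_i\nabla\ell(\omega^*,Z_i)-\nabla F(\omega^*)$. The vector $\zeta'$ is an average of $N$ independent centered vectors, and \eqref{eq:coco} gives $\E\|\zeta'\|^2\le2\beta\Delta(a)/N$. Let $\Phi$ be the even function from the proof of Lemma~\ref{lem:offset}. By the Fenchel--Young inequality,
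\[
-\ip\zeta h\le\Phi(h)+\Phi^*(\zeta^*)+\frac\mu2\|h\|^2+\frac{\|\zeta'\|^2}{2\mu}.
\]
Take $Q=\Phi^*(\zeta^*)+\|\zeta'\|^2/(2\mu)$ and apply Lemma~\ref{lem:offset}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}\label{sec:proof-exp}

\myparagraph{A one-step inequality}
Consider one epoch with $\lambda=\beta/(\eps^2N)$. Apply Lemma~\ref{lem:epoch} with $u=\omega^*$, $\alpha=1/10$ and $\mu=\beta/(\eps N)=\eps\lambda$. We have $\E\ip\zeta{\omega^*-a}=0$. By \eqref{eq:growth} and \eqref{eq:var}, the other terms satisfy
\begin{align*}
\mu\|h\|^2&\le4\eps\big(\Delta(a)+\overline\Delta\big),&\E Q&\le\frac{90\deff}N+\eps\Delta(a),\\
\frac{\|a-\omega^*\|^2}{2\gamma N}&\le\eps\Delta(a),&\frac1N\sum_t\E Y_t&\le4\eps\big(\E\overline\Delta+2\Delta(a)\big).
\end{align*}
Consequently,
\[
(1-8\eps)\,\E\Delta(a^+)\le14\eps\Delta(a)+\frac1{10}\E\Psi(h)+\frac{90\deff}N .
\]
We read this as a lower bound on $\E\Psi(h)$ and insert it into Lemma~\ref{lem:mix}:
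\[
\E M(a,a^+)\le F_\lambda(\omega^*)+\big(\tfrac34+70\eps\big)\Delta(a)-\big(\tfrac{17}4-40\eps\big)\E\Delta(a^+)+\frac{450\deff}N .
\]
Since $\eps=10^{-3}$ and $\Delta\ge0$ on $\W$, this implies
\begin{equation}\label{eq:onestep}
\E M(a,a^+)+4\,\E\Delta(a^+)\le F_\lambda(a)+\frac{450\deff}N .
\end{equation}

\myparagraph{Completing the proof}
Fix $u\in\W$. Put $\delta_0=\sqrt\beta\|u\|$, and for $k\ge1$ put $\delta_k=\E F_{\lambda_k}(\omega_k)-\min_\W F_{\lambda_k}\ge0$. We claim that
\[
\E F_{\lambda_k}(\omega_{k-1})\le F(u)+\lambda_k\|u\|^2+\delta_{k-1}.
\]
For $k=1$ this holds because $\omega_0=0$ and $F$ is $\sqrt\beta$-Lipschitz on $\W$. For $k\ge2$ it holds because $F_{\lambda_k}\le F_{\lambda_{k-1}}$ and $\min_\W F_{\lambda_{k-1}}\le F(u)+\lambda_k\|u\|^2$. Applying \eqref{eq:onestep} conditionally on $\omega_{k-1}$, we find
\[
\E M(\omega_{k-1},\omega_k)-F(u)\le\delta_{k-1}-4\delta_k+2^{-k}\big(450\deff+\eps^{-2}\beta\|u\|^2\big).
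\]
Multiply by $4^k$ and sum over $k\le K$. The terms $\delta_k$ telescope, leaving at most $4\delta_0$. Since $\sum_{k\le K}4^k\ge4^K$,
\[
\E M(\omega_{J-1},\omega_J)-F(u)\le4^{1-K}\sqrt\beta\|u\|+2^{1-K}\big(450\deff+\eps^{-2}\beta\|u\|^2\big).
\]
The theorem follows from $\sqrt\beta\|u\|\le1+\beta\|u\|^2$ and $2^K>n/8$. \qed

\subsection{Proof of Theorem~\ref{thm:dev}}\label{sec:proof-dev}

Here $\lambda=0$, so $\omega^*$ and $\Delta$ are the same in all epochs. Put $\mathcal E=(1+\deff+\beta B^2)/N$. We show that, with high probability, some pair of consecutive snapshots has excess mixture risk $O(\mathcal E)$. Then we show that \eqref{eq:agg} performs almost as well as this pair.

\myparagraph{A pathwise inequality}
Consider one epoch started at $a$, and let $S=\ip\zeta{\omega^*-a}$. In \eqref{eq:epoch} take $\alpha=\eps$ and $\mu=10\beta/(\eps N)$. Choose $u=\omega^*$ if $S\le\Delta(a)$, and $u=a$ otherwise. Then $u$ depends only on $Z_1,\dots,Z_N$, and
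\[
\Delta(u)+\ip\zeta{u-a}=\min\{S,\Delta(a)\}.
\]

Let $\kappa=4\gamma\sqrt\beta+B$ and $\tau=\gamma/\kappa^2$. Since $|Y_t|\le\kappa\|e_t\|$, the martingale differences $U_t=Y_t-\gamma\sigma_t^2$ satisfy $\tau U_t\le4\gamma\sqrt\beta/\kappa\le1$ and $\E_{t-1}U_t^2\le\kappa^2\sigma_t^2$. The inequality $e^x\le1+x+x^2$, valid for $x\le1$, gives $\E_{t-1}e^{\tau U_t}\le e^{\tau\gamma\sigma_t^2}$. Hence $\E\exp\big(\tau\sum_t(Y_t-2\gamma\sigma_t^2)\big)\le1$, and
\[
\E\Big(\sum_t(Y_t-2\gamma\sigma_t^2)\Big)_+\le\frac1\tau\le32\eps+\frac{2\beta B^2}\eps .
\]
Combine this with \eqref{eq:var}, \eqref{eq:epoch} and the bounds $\|h\|,\|a-u\|\le B$. We obtain
\[
(1-8\eps)\Delta(a^+)\le\min\{S,\Delta(a)\}+16\eps\Delta(a)+\eps\Psi(h)+Q',
\]
where $Q'\ge0$ and $\E Q'\le\eps\Delta(a)+c_0\mathcal E$ for an absolute constant $c_0>0$.

Let $\mathcal M=M(a,a^+)-F(\omega^*)$. By Lemma~\ref{lem:mix}, $\Psi(h)\le2(\Delta(a)+\Delta(a^+))-2\mathcal M$. Therefore
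\begin{equation}\label{eq:pathwise}
(1-10\eps)\Delta(a^+)+2\eps\mathcal M\le\big(\min\{S,\Delta(a)\}\big)_++18\eps\Delta(a)+Q' .
\end{equation}

\myparagraph{Some pair of snapshots is accurate}
The variable $S$ is an average of $N$ independent centered variables, each bounded in absolute value by $2\sqrt\beta B$. Since $2\sqrt\beta B/N\le\mathcal E$, Lemma~\ref{lem:sign} in the appendix gives $\Pr(S\le\mathcal E)\ge1/16$. Thus
\[
\E\big(\min\{S,\Delta(a)\}\big)_+\le\tfrac{15}{16}\Delta(a)+\mathcal E .
\]
Put $c_1=c_0+1$ and $V(\omega)=\Delta(\omega)+2c_1\mathcal E$. The right-hand side of \eqref{eq:pathwise} is non-negative, and its expectation is at most
\[
\big(\tfrac{15}{16}+19\eps\big)\Delta(a)+c_1\mathcal E\le0.96\,V(a).
\]
Say that the epoch \emph{fails} if $\mathcal M>c_1\mathcal E/\eps$. On this event, the left-hand side of \eqref{eq:pathwise} is at least $0.99\,V(a^+)$. Hence
\[
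\E\big[V(a^+)\mathbf 1_{\{\text{the epoch fails}\}}\big]\le0.97\,V(a).
\]
Now iterate this bound over the $K$ epochs. We have $V\ge2c_1\mathcal E$, while $V(\omega_0)\le\sqrt\beta B+2c_1\mathcal E\le2c_1\mathcal E\,n$. It follows that
\[
\Pr(\text{all $K$ epochs fail})\le n\,(0.97)^K\le ne^{-K/33}\le\delta/2 .
\]

\myparagraph{Completing the proof}
Condition on the snapshots, and suppose that epoch $k$ did not fail. Since $|\ell(\omega,z)-\ell(\omega',z)|\le\sqrt\beta B$ on $\W$, Lemma~\ref{lem:agg} in the appendix applies with $\Lambda=\sqrt\beta B$. With conditional probability at least $1-\delta/2$, it gives
\[
M(\widehat q)-F(\omega^*)\le\frac{c_1\mathcal E}\eps+\frac{2\log K+(4+2\sqrt\beta B)\log(2/\delta)}T .
\]
The theorem follows because $N\ge n/(8K)$, $T\ge n/3$ and $K\lesssim\log(n/\delta)$. \qed

\subsection{Proofs of Theorems~\ref{thm:square} and~\ref{thm:log} and of Proposition~\ref{prop:expconcave}}\label{sec:proof-main}

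\myparagraph{Squared loss}
Let $|y|\le m$. The derivative of $\varphi(\cdot,y)$ is $2([s]_m-y)$. It is non-decreasing, $2$-Lipschitz and bounded by $4m$ in absolute value. Hence \eqref{eq:A} holds with $\beta=r^2/(4m^2)$. Since $([s]_m-y)(s-[s]_m)\ge0$ and $(s-y)^2=\varphi(s,y)+(s-[s]_m)^2$, we have
\[
([s]_m-y)^2\le\varphi(s,y)\le(s-y)^2 .
\]
The second inequality gives $8m^2F(u)\le R(u)$. The function $s\mapsto\exp(-(s-y)^2/(8m^2))$ is concave on $[-m,m]$. Jensen's inequality and the first inequality therefore give $R(f_q)\le8m^2M(q)$ for every mixture $q$. Theorem~\ref{thm:square} now follows from Theorems~\ref{thm:exp} and~\ref{thm:dev}, with $B=2b$ in the latter.

\myparagraph{Log-linear models}
The gradient of $-\log p_\omega(y\mid x)$ is the mean of $\phi(x,\cdot)-\phi(x,y)$ under $p_\omega(\cdot\mid x)$, so its norm is at most $r$. The Hessian is the covariance matrix of the same vector, so it lies between $0$ and $r^2I$. Thus \eqref{eq:A} holds with $\beta=r^2$. Also $\ell(0,z)=0$, $F(u)=L(p_u)$ and $M(q)=L(p_q)$. Theorem~\ref{thm:log} follows.

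\myparagraph{Exp-concave losses}
The loss $\ell=\eta f$ satisfies \eqref{eq:A} with the stated $\beta$. Concavity of $e^{-\ell(\cdot,z)}$ gives $F(\frac{\omega+\omega'}2)\le M(\omega,\omega')$. Apply Theorem~\ref{thm:exp} and divide by $\eta$. \qed

\appendix
\section{Proofs of Lemmas Supporting Theorem~\ref{thm:dev}}

The first lemma is a standard fourth-moment estimate.

\begin{Lemma}\label{lem:sign}
Let $W$ be a finite sum of independent centered random variables, each bounded in absolute value by $A>0$. Then $\Pr(W\le A)\ge1/16$.
\end{Lemma}

\begin{proof}
Let $s^2=\E W^2$. If $s\le A$, Cantelli's inequality gives $\Pr(W>A)\le1/2$. Otherwise $\E W^4\le3s^4+A^2s^2\le4s^4$, and H\"older's inequality gives $\E|W|\ge s^3/(\E W^4)^{1/2}\ge s/2$. Since $W$ is centered,
\[
s/4\le\E(-W)_+\le s\Pr(W<0)^{1/2}.\qedhere
\]
\end{proof}

The second lemma is a version of the argument in \cite{hzc}.

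\begin{Lemma}\label{lem:agg}
Let $P_1,\dots,P_K$ be fixed positive functions with integrable logarithms, such that $P_j\le e^\Lambda P_k$ for all $j,k$. Define $\widehat P_t$ by \eqref{eq:agg}, and let $\overline P=\frac1T\sum_{t=1}^T\widehat P_t$. For each fixed $k$, with probability at least $1-\delta/2$,
\[
\E_Z\log\frac{P_k(Z)}{\overline P(Z)}\le\frac{2\log K+(4+2\Lambda)\log(2/\delta)}T .
\]
\end{Lemma}

\begin{proof}
Put $r_t=\log\big(P_k(Z_t'')/\widehat P_t(Z_t'')\big)$, so that $|r_t|\le\Lambda$. Let $\bar r_t$ be its expectation given $Z''_1,\dots,Z''_{t-1}$. We have $1\ge\pi_{T+1}(k)=\frac1K\prod_t\frac{1+e^{r_t}}2$ and $\log\frac{1+e^s}2=\frac s2+\psi(s)$. Hence
\begin{equation}\label{eq:regret}
\sum_t\big(r_t+2\psi(r_t)\big)\le2\log K .
\end{equation}
The inequality $\tanh x\ge x/(1+x)$ for $x\ge0$ implies $2\psi(s)\ge s^2/(4+2|s|)$. With $\tau=1/(4+2\Lambda)$, we therefore have $2\psi(r_t)\ge\tau r_t^2$ and $|\tau r_t|\le1/2$. Since $e^{-x-x^2}\le1-x$ for $|x|\le1/2$,
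\[
\exp\big(-\tau(r_t+2\psi(r_t))\big)\le1-\tau r_t .
\]
The conditional expectation of the right-hand side is at most $e^{-\tau\bar r_t}$. Thus $\exp\big(\tau\sum_t(\bar r_t-r_t-2\psi(r_t))\big)$ has expectation at most one. By Markov's inequality and \eqref{eq:regret}, with probability at least $1-\delta/2$,
\[
\sum_t\bar r_t\le2\log K+\frac{\log(2/\delta)}\tau .
\]
Finally, concavity of the logarithm gives $\E_Z\log(P_k(Z)/\overline P(Z))\le\frac1T\sum_t\bar r_t$.
\end{proof}

\end{document}
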